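\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\HH{\mathcal H}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\W{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An elementary proof of h-semiconcavity]{An elementary proof of horizontal semiconcavity for the squared Carnot-Carath\'eodory distance on step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 35R03, 49L25}
\keywords{Carnot-Carath\'eodory distance, Carnot groups, horizontal semiconcavity, Tur\'an type inequalities}

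\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dragoni, Liu and Zhang that the squared Carnot-Carath\'eodory distance from the origin is horizontally semiconcave on every step 2 Carnot group. We perturb a geodesic by a scalar function times a fixed horizontal vector, and bound the cost by means of the Cayley-Hamilton theorem. The only facts needed about the distance are its continuity and the existence of minimizing geodesics. The proof yields an explicit semiconcavity constant that depends only on the dimension of the first layer.
\end{abstract}

\maketitle

\section{Introduction}

Semiconcavity is a one-sided bound on second differences, and it is the regularity that value functions in optimal control typically have; see \cite{CS04}. The model case is the squared Euclidean distance. The squared Carnot-Carath\'eodory distance (CC distance) of a Carnot group behaves differently: already in the Heisenberg group it is not semiconcave near the origin. One is thus led to take second differences only along horizontal lines. The resulting notion of h-semiconcavity, studied in \cite{BD11}, is modeled on the horizontal convexity of \cite{DGN03,LMS04}.

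In the absence of nontrivial abnormal minimizers, the squared distance is locally semiconcave away from the origin, by results of Cannarsa and Rifford \cite{CR08} and Figalli and Rifford \cite{FR10}. Montanari and Morbidelli \cite{MM16} showed that this fails in step 2 groups that have such minimizers. They also obtained pointwise horizontal estimates at the abnormal points of free step 2 groups, and disproved h-semiconcavity in the Engel group, which has step 3. Dragoni, Liu and Zhang \cite[Theorem 1.1]{DLZ} then proved h-semiconcavity for all groups of step 2 and applied it to Hamilton-Jacobi equations. Their theorem has since been used in optimal transport \cite{HZ26}. We give a new proof of it, in the following quantitative form. The notation is recalled in Section \ref{sec:pre}.

\begin{theorem}\label{main}
Let $\G$ be a step 2 Carnot group with CC distance $d$ and first layer of dimension $m$. Then $d_0^2=d^2(\cdot,0)$ is h-semiconcave in $\G$. More precisely, with $K_m=(m+1)2^{m+1}$,
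\begin{equation}\label{eq:main}
d_0^2(p\cdot h)+d_0^2(p\cdot h^{-1})-2d_0^2(p)\le 2K_m^2|h|^2,\qquad \forall\, p\in\G,\ h\in\HH_0.
\end{equation}
\end{theorem}

The proof in \cite{DLZ}, which is the only earlier one we know, rests on the nearly horizontal semiconcavity established by Badreddine and Rifford \cite{BR20}. Applying that result requires a bound on the initial covectors of geodesics. This bound is deduced from the normality of minimizers, the Euclidean Lipschitz continuity of $d_0^2$, the negligibility of the cut locus and the absence of branching. The conclusion is then converted into a local h-semiconcavity estimate, and made global by dilations and a viscosity argument.

None of these ingredients is used here. Let $x$ be the projection to the first layer of a geodesic from $0$ to $p$, and replace its velocity $\dot x$ by $\dot x+\psi h$, where $\psi$ is a scalar function. Since $h$ commutes with itself, the endpoint depends affinely on $h$. It is exactly $p\cdot h$ as soon as
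\[
\int_0^1\psi f\,dt=f(1)\qquad\text{for all } f\in V:=\operatorname{span}\{1,x_1,\dots,x_m\}.
\]
So it suffices to bound the functional $f\mapsto f(1)$ on $V\subset L^2(0,1)$, uniformly in $p$. The same perturbation shows that $V$ is closed under differentiation, and then the Cayley-Hamilton theorem gives the bound. The origin, cut points and abnormal points need no separate treatment, and $h$ need not be small.

Several ideas in the proof have precedents. Perturbing an optimal control is the usual route to semiconcavity \cite{CS04,CR08,BR20}. Perturbations of curves in step 2 groups designed to control the second layer appear, for other purposes, in \cite{LS16,LNNR25}. The conclusion of Lemma \ref{lem:ode} is known: it follows from the normality of minimizers in step 2 \cite[Theorem 2.22]{R14}, usually derived from the Goh condition. Lemma \ref{lem:eval} is a crude form of inequalities of Hal\'asz and K\'os for exponential sums, and its proof follows their tradition of integrating a discrete inequality of Tur\'an type; see \cite{K08} and the account in \cite[\S~1]{E17}. We prove both lemmas in full. What we believe to be new is the reduction of Theorem \ref{main} to such an inequality, and the resulting constant depending only on $m$.

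Section \ref{sec:pre} fixes the notation. Section \ref{sec:pf} contains the whole proof of Theorem \ref{main}. In Section \ref{sec:rc} we improve the constant to one quadratic in $m$ and record a consequence for Hamilton-Jacobi equations.

\section{Preliminaries}\label{sec:pre}

\subsection{Step 2 Carnot groups}

In exponential coordinates (see \cite[\S~3.2]{BLU07}), a step 2 Carnot group is $\G=\R^m\times\R^\ell$ with the multiplication
\begin{equation}\label{eq:law}
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\B(x,x')\big),
\end{equation}
where $\B:\R^m\times\R^m\to\R^\ell$ is bilinear and skew-symmetric, and its values span $\R^\ell$. We choose the coordinates so that the metric on the first layer is the Euclidean one. The \emph{horizontal plane} $\HH_0=\R^m\times\{0\}$ is identified with $\R^m$, and $h^{-1}=-h$ for $h\in\HH_0$.

An absolutely continuous path $(x,z):[0,1]\to\G$ is \emph{horizontal} if $\dot z=\B(x,\dot x)$ a.e., and then its length is $\int_0^1|\dot x|\,dt$. The \emph{CC distance} $d(p,q)$ is the infimum of the lengths of horizontal paths from $p$ to $q$. It is left-invariant, and we write $d_0=d(\cdot,0)$. We use two classical facts \cite{ABB20,M02}: $d$ is finite and continuous, and any two points are joined by a length minimizing path of constant speed.

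\subsection{Endpoint map}

Throughout, $\|\cdot\|$ is the $L^2$ norm on $(0,1)$. Let $\W$ be the space of absolutely continuous $x:[0,1]\to\R^m$ with $x(0)=0$ and $\|\dot x\|<\infty$. Each $x\in\W$ is the projection of a unique horizontal path starting at $0$, which ends at
\[
\E(x):=\Big(x(1),\ \int_0^1\B(x,\dot x)\,dt\Big).
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:energy}
d_0^2(\E(x))\le\|\dot x\|^2,\qquad\forall\,x\in\W.
\end{equation}
We call $x\in\W$ a \emph{minimizer for $p$} if $\E(x)=p$ and $|\dot x|=d_0(p)$ a.e. As recalled above, every $p\in\G$ has a minimizer.

\subsection{H-semiconcavity}

\begin{definition}
A lower semicontinuous function $u:\G\to\R$ is \emph{h-semiconcave in $\G$}, with constant $C\ge0$, if
\[
u(p\cdot h)+u(p\cdot h^{-1})-2u(p)\le C|h|^2,\qquad\forall\,p\in\G,\ h\in\HH_0.
\]
\end{definition}

Since $d_0$ is continuous, Theorem \ref{main} amounts to the inequality \eqref{eq:main}.

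\section{H-semiconcavity of the squared CC distance}\label{sec:pf}

We begin with the perturbation. It will be used twice, with $a=0$ and with $a=1$.

\begin{lemma}\label{lem:var}
Let $x\in\W$, $\psi\in L^2(0,1)$ and $a\in\R$ satisfy
\begin{equation}\label{eq:moments}
\int_0^1\psi\,dt=a,\qquad \int_0^1\psi x\,dt=a\,x(1).
\end{equation}
Then
\begin{equation}\label{eq:var}
d_0^2\big(\E(x)\cdot(ah)\big)\le\|\dot x\|^2+2\Big\langle\int_0^1\psi\dot x\,dt,\,h\Big\rangle+\|\psi\|^2|h|^2,\qquad\forall\,h\in\HH_0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi(t)=\int_0^t\psi$ and $y=x+\varphi h\in\W$, so that $y(1)=x(1)+ah$. Since $\B$ is skew-symmetric, and in particular $\B(h,h)=0$,
\[
\B(y,\dot y)=\B(x,\dot x)+\B(\psi x-\varphi\dot x,\,h).
\]
Integration by parts and \eqref{eq:moments} give
\[
\int_0^1(\psi x-\varphi\dot x)\,dt=2\int_0^1\psi x\,dt-a\,x(1)=a\,x(1).
\]
Hence $\E(y)=\E(x)\cdot(ah)$ by \eqref{eq:law}. Now apply \eqref{eq:energy} to $y$ and expand $\|\dot y\|^2=\|\dot x+\psi h\|^2$.
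\end{proof}

\begin{lemma}\label{lem:ode}
Let $x$ be a minimizer for $p\in\G$. Then $x$ extends to a real analytic curve on $\R$ of constant speed, which solves $\dot x=Ax+b$ for some $A\in\R^{m\times m}$ and $b\in\R^m$.
\end{lemma}

\begin{proof}
Let $V=\operatorname{span}\{1,x_1,\dots,x_m\}\subset L^2(0,1)$. Any $\psi\in V^\perp$ satisfies \eqref{eq:moments} with $a=0$. As $\|\dot x\|^2=d_0^2(p)$, the inequality \eqref{eq:var} becomes
\[
0\le2\Big\langle\int_0^1\psi\dot x\,dt,\,h\Big\rangle+\|\psi\|^2|h|^2,\qquad\forall\,h\in\R^m,
\]
which forces $\int_0^1\psi\dot x\,dt=0$. Thus each $\dot x_i$ lies in $(V^\perp)^\perp=V$, that is, $\dot x=Ax+b$ a.e.\ for some $A$ and $b$. Solutions of this equation are defined and analytic on $\R$. The analytic function $|\dot x|^2$ is constant on $[0,1]$, hence on $\R$.
\end{proof}

The last lemma does not involve the group.

\begin{lemma}\label{lem:eval}
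Let $V\subset C^1(\R)$ be a real vector space of finite dimension $n\ge1$. Assume that, for every $f\in V$, the derivative $f'$ belongs to $V$ and is bounded on $\R$. Then
\[
|f(1)|\le n2^n\|f\|,\qquad\forall\,f\in V.
\]
\end{lemma}

\begin{proof}
Arrange a basis of $V$ in a column $F$, so that $F'=MF$ for some $M\in\R^{n\times n}$. If $\lambda$ is an eigenvalue of $M$ with left eigenvector $\xi\in\C^n$, then $\xi^TF(t)=ce^{\lambda t}$, and $c\ne0$ by linear independence. This function has bounded derivative on $\R$, so $\lambda$ is purely imaginary or zero.

For $s\in\R$, the eigenvalues of $e^{-sM}$ therefore have modulus $1$. Its characteristic polynomial $\sum_{k=0}^nc_k\zeta^k$ thus satisfies $|c_0|=1$ and $|c_k|\le\binom nk$. Since $(e^{-sM})^kF(1)=F(1-ks)$, the Cayley-Hamilton theorem gives $\sum_{k=0}^nc_kF(1-ks)=0$. Consequently
\[
|f(1)|\le\sum_{k=1}^n\binom nk|f(1-ks)|,\qquad\forall\,f\in V,\ s\in\R.
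\]
We integrate over $s\in(0,1/n)$, where all the points $1-ks$ lie in $(0,1)$, and obtain
\[
\frac{|f(1)|}{n}\le\sum_{k=1}^n\binom nk\frac1k\int_0^1|f|\,dt\le2^n\|f\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a minimizer for $p$, extended to $\R$ as in Lemma \ref{lem:ode}, and let $V=\operatorname{span}\{1,x_1,\dots,x_m\}$. By that lemma, $V$ satisfies the assumptions of Lemma \ref{lem:eval} with $n\le m+1$. So $|f(1)|\le K_m\|f\|$ on $V$, and the Riesz representation theorem provides $\psi\in V$ with
\[
\|\psi\|\le K_m,\qquad\int_0^1\psi f\,dt=f(1),\quad\forall\,f\in V.
\]
Taking $f=1$ and $f=x_i$ gives \eqref{eq:moments} with $a=1$. Taking $f=\dot x_i$ gives $\int_0^1\psi\dot x\,dt=\dot x(1)$. Hence, by Lemma \ref{lem:var},
\begin{equation}\label{eq:support}
d_0^2(p\cdot h)\le d_0^2(p)+2\langle\dot x(1),h\rangle+K_m^2|h|^2,\qquad\forall\,h\in\HH_0.
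\end{equation}
Adding this inequality for $h$ and for $-h$, we get \eqref{eq:main}.
\end{proof}

\begin{example}
Let $p\in\HH_0\setminus\{0\}$. The segment $x(t)=tp$ is a minimizer, which may be abnormal. Here $V=\operatorname{span}\{1,t\}$, $\psi(t)=6t-2$ and $\|\psi\|^2=4$. The competitor in Lemma \ref{lem:var} is the parabola $tp+(3t^2-2t)h$, and it shows that
\[
d_0^2(p\cdot h)\le|p|^2+2\langle p,h\rangle+4|h|^2,\qquad\forall\,h\in\HH_0.
\]
\end{example}

\begin{remark}
The step 2 assumption enters only through the computation of the endpoint in Lemma \ref{lem:var}. It cannot be dropped, in view of the Engel group \cite[Theorem 1.2]{MM16}.
\end{remark}

\section{Further consequences}\label{sec:rc}

The constant in Lemma \ref{lem:eval} is far from optimal. Erd\'elyi \cite[Theorem 2.3]{E17} records the following inequality, with a constant that he credits to Denisov: if $\lambda_1<\dots<\lambda_n$ are real and $a_1,\dots,a_n\in\C$, then
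\begin{equation}\label{eq:erd}
\max_{[0,1]}|f|\le\frac{\pi n}{2}\|f\|\qquad\text{for } f(t)=\sum_{j=1}^na_je^{i\lambda_jt}.
\end{equation}

\begin{corollary}\label{cor:const}
On every step 2 Carnot group with first layer of dimension $m$, the function $d_0^2$ is h-semiconcave with constant $C_m=\pi^2(m+1)^2/2$.
\end{corollary}

\begin{proof}
Let $F$ and $M$ be as in the proof of Lemma \ref{lem:eval}. By triangularizing $M$ over $\C$ and perturbing the diagonal, we find matrices $M_\nu\to M$, each having $n$ distinct eigenvalues on the imaginary axis. Linear combinations of the components of $e^{tM_\nu}F(0)$ satisfy \eqref{eq:erd}, and $e^{tM_\nu}F(0)\to F(t)$ uniformly on $[0,1]$. So Lemma \ref{lem:eval} holds with $\pi n/2$ in place of $n2^n$, and \eqref{eq:main} holds with $\pi(m+1)/2$ in place of $K_m$.
\end{proof}

The applications in \cite{DLZ} inherit this constant. As an example, consider the equation $u_t+\frac12|\nabla_Hu|^2=0$, where $\nabla_H$ is the horizontal gradient. Let the initial datum $g:\G\to\R$ be lower semicontinuous and satisfy $g\ge-c(1+d_0)$ for some $c>0$. By \cite{D07}, the Hopf-Lax formula
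\[
u(t,p)=\inf_{q\in\G}\Big\{g(q)+\frac{d_0^2(q^{-1}\cdot p)}{2t}\Big\}
\]
defines a finite, lower semicontinuous viscosity solution.

\begin{corollary}
For every $t>0$, the function $u(t,\cdot)$ is h-semiconcave in $\G$ with constant $\pi^2(m+1)^2/(4t)$.
\end{corollary}

\begin{proof}
For any $p,q\in\G$ and $h\in\HH_0$, Corollary \ref{cor:const} at the point $q^{-1}\cdot p$ yields
\[
u(t,p\cdot h)+u(t,p\cdot h^{-1})\le2\Big(g(q)+\frac{d_0^2(q^{-1}\cdot p)}{2t}\Big)+\frac{C_m}{2t}|h|^2.
\]
It remains to take the infimum over $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB20} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{BR20} Z. Badreddine and L. Rifford, Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups, \emph{Ann. Inst. Fourier} 70 (2020), 2303--2330.

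\bibitem{BD11} M. Bardi and F. Dragoni, Convexity and semiconvexity along vector fields, \emph{Calc. Var. Partial Differential Equations} 42 (2011), 405--427.

\bibitem{BLU07} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

\bibitem{CR08} P. Cannarsa and L. Rifford, Semiconcavity results for optimal control problems admitting no singular minimizing controls, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 773--802.

\bibitem{CS04} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{DGN03} D. Danielli, N. Garofalo and D.-M. Nhieu, Notions of convexity in Carnot groups, \emph{Comm. Anal. Geom.} 11 (2003), 263--341.

\bibitem{D07} F. Dragoni, Metric Hopf-Lax formula with semicontinuous data, \emph{Discrete Contin. Dyn. Syst.} 17 (2007), 713--729.

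\bibitem{DLZ} F. Dragoni, Q. Liu and Y. Zhang, Horizontal semiconcavity for the square of Carnot-Carath\'eodory distance on step 2 Carnot groups and applications to Hamilton-Jacobi equations, arXiv:2402.19164.

\bibitem{E17} T. Erd\'elyi, Inequalities for exponential sums, \emph{Sb. Math.} 208 (2017), 433--464. Numbering as in arXiv:1602.02315.

\bibitem{FR10} A. Figalli and L. Rifford, Mass transportation on sub-Riemannian manifolds, \emph{Geom. Funct. Anal.} 20 (2010), 124--159.

\bibitem{HZ26} B.-X. Han and Z.-N. Zhu, Stability of optimal transport on sub-Riemannian manifolds, arXiv:2610.09688.

\bibitem{K08} G. K\'os, Two Tur\'an type inequalities, \emph{Acta Math. Hungar.} 119 (2008), 219--226.

\bibitem{LNNR25} E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, Asymptotics of Riemannian Lie groups with nilpotency step 2, arXiv:2503.00560.

\bibitem{LS16} E. Le Donne and G. Speight, Lusin approximation for horizontal curves in step 2 Carnot groups, arXiv:1602.02607.

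\bibitem{LMS04} G. Lu, J. J. Manfredi and B. Stroffolini, Convex functions on the Heisenberg group, \emph{Calc. Var. Partial Differential Equations} 19 (2004), 1--22.

\bibitem{MM16} A. Montanari and D. Morbidelli, On the lack of semiconcavity of the subRiemannian distance in a class of Carnot groups, \emph{J. Math. Anal. Appl.} 444 (2016), 1652--1674.

\bibitem{M02} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, American Mathematical Society, 2002.

\bibitem{R14} L. Rifford, \emph{Sub-Riemannian Geometry and Optimal Transport}, Springer, 2014.

\end{thebibliography}

\end{document}
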